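\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\mathfrak t}
\newcommand{\D}{\mathbf D}
\newcommand{\ek}{\langle\eps k\rangle}
\newcommand{\runin}[1]{\medskip\noindent\textsc{#1.} }

\begin{document}

\title[Long-time behaviour of two-fluid Taylor--Couette flow]{Spiralling, instability and rotating waves in the two-fluid Taylor--Couette flow with one non-Newtonian fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

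\begin{abstract}
We consider two immiscible fluids with surface tension between two concentric cylinders, the outer of which rotates. The inner fluid forms a film of thickness $\eps$ and has a strain-dependent viscosity. The thin-film model of this flow predicts that the interface becomes a circle whose centre spirals to the axis at rate $t^{-1/2}$, whatever the viscosities are. We determine what happens for the two-phase Navier--Stokes system itself. Without inertia the prediction is correct, for perturbations of a size that does not depend on $\eps$. With inertia it is false. A sufficiently thin film that is more viscous than the outer fluid is nonlinearly unstable at every positive Reynolds number, and at moderate Reynolds numbers it supports an eccentric rotating wave. A less viscous film is exponentially stable at such Reynolds numbers. For Reynolds numbers $O(\eps)$ we describe the long-time behaviour of all solutions that start near the concentric flow. In the unstable case all non-exceptional ones converge to the rotating wave.
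\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 35Q35, 35R35, 35B40, 76A05, 76D45, 76E17}

\noindent\textsc{Keywords: Taylor--Couette flow, two-phase Navier--Stokes system, non-Newtonian fluid, interfacial instability, rotating wave, long-time asymptotics}

\section{Introduction}

Two immiscible viscous fluids between rotating concentric cylinders admit a steady flow in which the interface is a circle centred on the axis. The stability of this flow is not governed by the theory for a single fluid. Yih \cite{Yih} discovered that a jump in viscosity can destabilise a shear flow at arbitrarily small Reynolds number. Long-wave expansions by Hooper \cite{Hooper} and computations by Y.~Renardy and Joseph \cite{RJ} indicate that a thin layer next to a wall is stable when it is the less viscous of the two. These findings concern the linearised equations.

The nonlinear dynamics has been approached through the lubrication approximation. If the inner fluid is a film of thickness $\eps h$ and the surface tension is of order $\eps^{-2}$, the formal limit $\eps\to0$ gives
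\begin{equation}\label{eq:TFE}
\partial_th+\partial_\theta Q(h)=0,\qquad
Q(h)=h^2\int_0^1Y\,\psi\bigl(D+B\,Yh\,(\partial_\theta h+\partial_\theta^3h)\bigr)\,dY .
\end{equation}
Here $D$ is the shear stress at the inner cylinder, $B$ measures the surface tension, and $\psi$ expresses the shear rate in the film in terms of the stress. This equation was derived by Pernas-Casta\~no and Vel\'azquez \cite{PV} for a Newtonian film, and by Lienstromberg, Pernas-Casta\~no and Vel\'azquez \cite{LPV} for general $\psi$. Both papers show that solutions near a constant approach a circle whose centre spirals to the axis at rate $t^{-1/2}$. The regime without shear is studied further in \cite{LV}. The Reynolds number does not appear in \eqref{eq:TFE}. The stability of the concentric flow for the underlying Navier--Stokes system is an assumption in these derivations, and it is raised as a question in \cite{PV}.

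The spiral reflects a neutral mode, the translation of the circle, on which surface tension does not act. An arbitrarily small correction to \eqref{eq:TFE} can therefore change the final state. For the same reason a justification of the lubrication approximation on finite time intervals, such as \cite{GP} in a one-fluid setting, cannot decide whether the spiral is real.

In this paper we answer this question for the full free boundary problem, for a general strain-dependent viscosity $\mu$ of the film, measured in units of the outer viscosity. We identify an amplitude equation for the eccentricity $b$ of the interface,
\begin{equation}\label{eq:intro}
\dot b=\lambda b+c|b|^2b,\qquad \Re\lambda=\eps\,\Rey\,\bigl(\Lambda+O(\eps)\bigr),\qquad \Re c<0 .
\end{equation}
The coefficient $c$ is, to leading order, the one given by \eqref{eq:TFE}. The coefficient $\Lambda$ is not seen by \eqref{eq:TFE}. It has the sign of $\mu(D)-1$ for all radii, densities and Reynolds numbers. For thin films we obtain the following results.

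Suppose first that $\mu(D)>1$. Then the concentric flow is nonlinearly unstable for every $\Rey>0$. For $\Rey$ below a threshold independent of $\eps$, which is the regime considered in \cite{PV,LPV}, there is a rotating wave with eccentricity of order $\sqrt{\eps\Rey}$ relative to the film thickness. If instead $\mu(D)<1$, the concentric flow is exponentially stable in this regime. This is Theorem~\ref{thm:A}.

For $\Rey=O(\eps)$, which includes Stokes flow, Theorem~\ref{thm:B} describes all solutions that start in a neighbourhood of the concentric flow whose size is independent of $\eps$. They exist for all times. Apart from exceptional ones that decay quickly, they follow the spiral law of \cite{PV,LPV} if $\Rey=0$. If $\Rey>0$, they converge exponentially to the concentric flow when $\mu(D)<1$, and to the rotating wave when $\mu(D)>1$. Thus inertia, however weak, replaces the spiral by one of two opposite outcomes, according to whether the film is less or more viscous than the outer fluid. For a power-law film the outcome changes with the speed of the cylinder.

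To our knowledge these are the first nonlinear stability and instability results for this flow. The closest rigorous work we know is by M.~Renardy and Joseph \cite{RJ2}, who proved a Hopf bifurcation theorem for plane Newtonian two-layer flow under hypotheses on the spectrum. The well-posedness theory of two-phase flows is presented in \cite{PS}.

Several ingredients are known. That a thin film acts on the outer fluid through a slip velocity, and that the inertial response causes the growth, is the formal mechanism described in \cite{Hooper,PMR,CH}. The cubic coefficient of \eqref{eq:TFE} is computed as in \cite{PV,LPV}. The use of a divergence-preserving change of variables together with the Laplace transform goes back to Beale \cite{Beale}. The main additional ingredient is a resolvent estimate, with a matching nonlinear theory, that is uniform as $\eps\to0$ and $\Rey\to0$. We do not treat large perturbations, three-dimensional perturbations, or the case $\mu(D)=1$ with $\Rey>0$. We prove that the rotating wave attracts only for $\Rey=O(\eps)$.

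The paper is organised as follows. Section~\ref{sec:model} contains the model and its reformulation on a fixed domain. In Section~\ref{sec:linear} we study the thin-film limit and the linearised problem, and we construct local solutions. Reynolds numbers of order one are treated in Section~\ref{sec:orderone}, and Reynolds numbers $O(\eps)$ in Section~\ref{sec:small}.

\section{Physical model and reformulation of the equations}\label{sec:model}

\subsection{Navier--Stokes system for one Newtonian and one non-Newtonian fluid}

The fluids fill $\Omega=\{1<r<\eta\}\subset\R^2$. The inner cylinder is at rest and the outer one has angular velocity one. We put $y=(r^2-1)/2$ and write the interface as
\[
\Gamma(t)=\{y=\eps h(t,\theta)\},\qquad \frac1{2\pi}\int_{S^1}h\,d\theta=1 .
\]
The film $\Omega_-(t)$ lies inside $\Gamma(t)$ and the outer fluid $\Omega_+(t)$ outside. We measure time in units of $1/\eps$, as in \eqref{eq:TFE}. The equations are
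\begin{equation}\label{eq:NS}
\begin{cases}
\Rey\,\rho\,(\eps\partial_tu+u\cdot\nabla u)=\operatorname{div}\mathbf S(\D u)-\nabla p,\quad \operatorname{div}u=0&\text{in }\Omega_\pm(t),\\
[u]=0,\quad[\mathbf S(\D u)-pI]n=B\eps^{-2}\kappa n,\quad\eps V_n=u\cdot n&\text{on }\Gamma(t),\\
u=0\ \text{ for }r=1,\qquad u=\eta e_\theta\ \text{ for }r=\eta.
\end{cases}
\end{equation}
Here $\D u$ is the symmetric gradient, $n$ points out of the film, $V_n$ is the normal velocity, $\kappa$ is the curvature, and $[\,\cdot\,]$ is the outer minus the inner trace. In $\Omega_+$ we have $\rho=1$ and $\mathbf S=2\D$. In $\Omega_-$ we have $\rho=\rho_->0$ and $\mathbf S=2\mu(\sqrt2|\D|)\D$.

We assume that $\sigma(s)=\mu(s)s$ is a smooth increasing diffeomorphism of $(0,\infty)$, and we denote its inverse by $\psi$. All power laws are allowed. The data $\eta,\rho_-,\mu$ and $B>0$ are fixed, and constants may depend on them. Throughout, $\eps$ is small, $0\le\Rey\le M$ for some $M\ge1$, and $\nu=\eps\Rey$. Real and imaginary parts are written $\Re$ and $\Im$.

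\runin{The concentric flow}
It is given by $h=1$ and $u=rW(r)e_\theta$. With $R=\sqrt{1+2\eps}$ we have $rW'=\psi(T/r^2)$ for $r<R$ and $rW'=T/r^2$ for $r>R$. The constant $T$ is determined by $W(1)=0$ and $W(\eta)=1$, and it depends smoothly on $\eps$. For $\eps=0$,
\[
T=D:=\frac{2\eta^2}{\eta^2-1},\qquad W=W_0:=\frac D2\Bigl(1-\frac1{r^2}\Bigr).
\]
We set $s_0=\psi(D)$, $s_1=\psi'(D)$ and $\omega_0=W(R)/\eps=s_0+O(\eps)$. Since $\sigma$ is increasing, $D-s_0$ has the sign of $\mu(D)-1$.

\subsection{Transformation to a fixed domain}

Write $h(t,\theta+\omega_0t)=1+v(t,\theta)$ with $v=\sum_{k\ne0}v_ke^{ik\theta}$. Fix an even $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta(0)=1$ and put
\[
\ell_k=\frac{\eps}{\ek},\qquad
\tilde v=\sum_kv_ke^{ik\theta}\vartheta\Bigl(\frac{y-\eps}{\ell_k}\Bigr),\qquad
\Phi(y,\theta)=(y+\eps\tilde v,\ \theta+\omega_0t),
\]
where $\langle a\rangle=(1+|a|^2)^{1/2}$. For small $v$, the map $\Phi$ is a diffeomorphism of $\Omega$ that takes $\{y=\eps\}$ to $\Gamma(t)$. Outside the layer $L=\{y<2\eps\}$ it is a rotation.

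Let $\eps\omega_0y+\Psi_0$ be the stream function of the concentric flow, so that $|\nabla\Psi_0|\le C|y-\eps|$. We write
\[
u=\nabla^\perp\Psi,\qquad\Psi=\eps\omega_0y+(\Psi_0+\varphi)\circ\Phi^{-1},
\]
where $\varphi(t)$ belongs to $V=\{\chi\in H^2(\Omega):\nabla\chi|_{\partial\Omega}=0,\ \chi|_{r=1}=0\}$. Define
\[
\tr\chi=-\eps^{-2}\partial_\theta\chi|_{y=\eps},\qquad \mathsf k(v)=(\kappa-1/R)/\eps .
\]
Then \eqref{eq:NS} is equivalent to the requirement that, for all $\chi\in V$ and $\mathbf w=\nabla^\perp(\chi\circ\Phi^{-1})$,
\begin{equation}\label{eq:weak}
\begin{gathered}
\int_\Omega\bigl(\Rey\,\rho(\eps\partial_tu+u\cdot\nabla u)\cdot\mathbf w+\mathbf S(\D u):\D\mathbf w\bigr)\frac{dx}\eps+B\int_{S^1}\mathsf k(v)\,\tr\chi\,d\theta=0,\\
\partial_tv-\tr\varphi=0 .
\end{gathered}
\end{equation}
We call these the momentum equation and the kinematic equation, and we write them as $\cE(U)=0$ with $U=(\varphi,v)$. The concentric flow is $U=0$. The operator $\cE$ commutes with rotations and time shifts.

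\runin{Scaled norms}
From now on $\|\cdot\|$ is the norm of $L_2(\Omega,dx/\eps)$. Vectors and tensors are written in polar components, and $\partial_r$ is taken separately on the two sides of $r=R$. Put $n_k=\ek^{3/2}/|k|$. For functions in the angular mode $k$, the Poincar\'e and trace inequalities on intervals of length $\ell_k$ give
\begin{equation}\label{eq:basic}
\begin{gathered}
\|\nabla\chi\|\le\frac C{\langle k\rangle}\|\nabla^2\chi\|,\qquad
\|\nabla\chi\|_{L_2(L,dx/\eps)}\le C\ell_k\|\nabla^2\chi\|,\qquad
n_k|\tr\chi|\le C\|\nabla^2\chi\|,\\
\|\eps^j\nabla^j\tilde v\|\le C\ek^{j-1/2}|v_k| .
\end{gathered}
\end{equation}
The function $\chi_v=i\eps^2k^{-1}\tilde v$ satisfies
\begin{equation}\label{eq:lift}
\tr\chi_v=v,\qquad\|\nabla^2\chi_v\|+\ell_k^{-1}\|\nabla\chi_v\|\le Cn_k|v_k| .
\end{equation}
For $z\in\mathbb C$ we define, again in mode $k$,
\[
\|\varphi\|_z^2=\|\nabla^2\varphi\|^2+\nu|z|\,\|\nabla\varphi\|^2,\qquad
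|v|_z=\bigl(k^2/n_k+|z|n_k\bigr)|v_k| .
\]
For $k=0$ all terms containing $v$ or $\tr$ are absent.

\runin{Function spaces}
Fix an integer $m\ge6$. Let a hat denote the Fourier transform in $(t,\theta)$, and put $\varpi=\langle(\tau,k)\rangle$. For functions on $\R\times\Omega$ set $\|f\|_{(j)}^2=\sum_k\int\varpi^{2j}\|\hat f\|^2d\tau$. We use the Hilbert spaces $\cA$, $\cA_\nu$ and $\X$ with norms
\begin{gather*}
\|f\|_\cA^2=\|f\|_{(m)}^2+\|\eps\partial_rf\|_{(m-1)}^2,\qquad
\|f\|_{\cA_\nu}^2=\|f\|_\cA^2+\bigl\||\nu\partial_t|^{1/2}f\bigr\|_{(m)}^2,\\
\|U\|_\X^2=\sum_k\int\varpi^{2m}\bigl(\|\hat\varphi\|_{i\tau}^2+|\hat v|_{i\tau}^2\bigr)d\tau+\|\eps\partial_r\nabla^2\varphi\|_{(m-1)}^2 .
\end{gather*}
The space $\Y$ consists of the pairs $(f,g)$ where $g$ has mean zero, $\varpi^mn_k\hat g\in L_2$, and
\begin{equation}\label{eq:data}
\langle f,\chi\rangle=\int_\Omega\bigl(G:\nabla^2\chi+(\eps^{-1}F_1+F_2+\nu\partial_tH)\cdot\nabla\chi\bigr)\frac{dx}\eps+\int_{S^1}P\,\tr\chi\,d\theta .
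\end{equation}
Here $G\in\cA$, $H\in\cA_\nu$, $\|F_i\|_{(m)}<\infty$, $F_1$ is supported in $L$, and $\varpi^mn_k^{-1}\hat P\in L_2$. The norm of $f$ is the infimum over all such representations. For an interval $I$, we write $\X(I)$ and $\Y(I)$ for the spaces of restrictions. The norm of $\X(t,t+1)$ controls $\|v(t)\|_{C^2(S^1)}$.

A \emph{$\delta$-small solution} is a solution of \eqref{eq:weak} on $(0,1)$ with $\|U\|_{\X(0,1)}\le\delta$. Remark~\ref{rem:data} relates this notion to initial data.

\begin{lemma}\label{lem:smooth}
The operator $\cE$ is smooth from a ball around $0$ in $\X$ to $\Y$. The radius of the ball and the bounds on the derivatives depend only on $M$ and $m$.
\end{lemma}

\begin{proof}
We have $\sup_r\|f\|_{H^{m-1}(\R\times S^1)}\le C\|f\|_\cA$. Since $m\ge6$, the Leibniz rule shows that $\cA$ is an algebra on which smooth functions vanishing at zero act smoothly. Let $\mathcal B$ be the space of functions of $(t,\theta)$ with Fourier weight $\varpi^m\langle k\rangle^2\ek^{-3/2}$. This weight and the weight $\varpi^m(1+|\nu\tau|^{1/2})$ both satisfy
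\[
\mathfrak w(\xi+\xi')\le C\bigl(\mathfrak w(\xi)\langle\xi'\rangle^2+\mathfrak w(\xi')\langle\xi\rangle^2\bigr).
\]
By Young's inequality, $\mathcal B$ and $\cA_\nu$ are therefore algebras, with uniform constants.

Put $\mathbf v=(\tilde v,\eps\nabla\tilde v,\eps^2\nabla^2\tilde v)$. By \eqref{eq:basic} and $\eps\ek^{1/2}\le n_k$, the norm of $\X$ controls the following quantities:
\begin{itemize}
\item $\mathbf v$, $\eps\partial_t(\tilde v,\eps\nabla\tilde v)$, $\nabla^2\varphi$, and $\eps^{-1}\nabla\varphi$ cut off smoothly near $L$, in $\cA$;
\item $\tilde v$, $\eps\nabla\tilde v$ and $\nabla\varphi$ in $\cA_\nu$;
\item $v$ and $\partial_\theta v$ in $\mathcal B$.
\end{itemize}

Up to the rotation, $D\Phi$ is an analytic function of $(x,\eps\tilde v,\eps\nabla\tilde v)$, and $\eps D^2\Phi$ is an analytic function of $(x,\mathbf v)$ that vanishes for $\mathbf v=0$. Hence $\D u\circ\Phi$ is a smooth function of $x$, $\mathbf v$, $\nabla^2(\Psi_0+\varphi)$ and $\eps^{-1}\nabla(\Psi_0+\varphi)$, and the last argument matters only in $L$. The same holds for $\D\mathbf w\circ\Phi$, with $\chi$ in place of $\Psi_0+\varphi$. The shear rate of the concentric flow is bounded away from zero, so $\mathbf S$ is smooth on the relevant range. Thus the viscous term, minus its value at $U=0$, contributes to $G$ and $F_1$.

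The inertial term equals $\nu\partial_tH\cdot\nabla\chi+F_2\cdot\nabla\chi$. Here $H$ is $\nabla\varphi$ multiplied by an analytic function of $(x,\eps\tilde v,\eps\nabla\tilde v)$, and $F_2$ is a smooth function of the quantities controlled in $\cA$ and of $\nabla\varphi$. Finally, $\mathsf k(v)=\partial_\theta\mathsf k_1+\mathsf k_0$, where $\eps\mathsf k_i$ are analytic functions of $(\eps v,\eps\partial_\theta v)$ that vanish at zero. So $\mathsf k_i\in\mathcal B$, which is the bound required for $P$.
\end{proof}

\section{The thin-film limit, the linearised problem and local solutions}\label{sec:linear}

\subsection{The thin-film limit}

We begin with the outer fluid at $\eps=0$. Its vorticity is constant. Hence a steady perturbation with stream function $\phi(r)e^{ik\theta}$, $k\neq0$, solves
\begin{equation}\label{eq:OS}
\Delta_k\xi=ik\,\Rey\,W_0\,\xi,\qquad\xi=\Delta_k\phi:=\phi''+\frac{\phi'}r-\frac{k^2\phi}{r^2},\qquad\phi(1)=\phi(\eta)=\phi'(\eta)=0 .
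\end{equation}

\begin{lemma}\label{lem:OS}
For every $\Rey\ge0$ and $k\ne0$, problem \eqref{eq:OS} has exactly one solution with $\phi'(1)=1$. It satisfies $\Im\xi(1)=-k\,\Rey\,I_k$, where
\[
I_k=\int_1^\eta\Bigl(W_0\Bigl(|\phi'|^2+\frac{k^2|\phi|^2}{r^2}\Bigr)+\frac{D|\phi|^2}{r^4}\Bigr)r\,dr>0 .
\]
\end{lemma}

\begin{proof}
Multiplying by $r\bar\phi$ and integrating gives
\[
\overline{\phi'(1)}\,\xi(1)+\int|\xi|^2r\,dr=ik\,\Rey\int W_0\,\bar\phi\,\xi\,r\,dr .
\]
Since $(rW_0')'=-2D/r^3$, the real part of the last integral is $-I_k$. If $\phi'(1)=0$, the imaginary part of the identity gives $\phi=0$ when $\Rey>0$, and the real part does so when $\Rey=0$. This proves unique solvability. For $\phi'(1)=1$ the imaginary part is the stated formula.
\end{proof}

We define
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda(\Rey)=\tfrac12s_1(D-s_0)I_1 .
\end{equation}
It is smooth in $\Rey\ge0$ and has the sign of $\mu(D)-1$.

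The next lemma identifies the Taylor coefficients of \eqref{eq:weak} in the limit $\eps\to0$.

\begin{lemma}\label{lem:limit}
Fix $k\neq0$. Let $v$ be a polynomial in $b,\bar b$ in which the coefficient of $b^p\bar b^q$ is a multiple of $e^{ik(p-q)\theta}$, and is zero for $p=q$. Let $\partial_t$ act through $\dot b=zb+c|b|^2b$. Let $\Rey$, $z$, $c$ and the coefficients of $v$ vary in bounded sets. Then, up to any fixed order and for small $\eps$, the momentum equation has a unique formal power series solution $\varphi$. The coefficients of $\tr\varphi$ are smooth in all parameters up to $\eps=0$. For $\eps=0$ they are those of $s_0\partial_\theta v-\partial_\theta Q(1+v)$.
\end{lemma}

\begin{proof}
We use the strong form \eqref{eq:NS} without the kinematic condition. Introduce $Y\in[0,1]$ by $y=\eps hY$ in the film, and by an affine change of $y$ in the outer fluid. In the film write
\[
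\Psi=\eps^2\check\Psi,\qquad p=B\eps^{-2}/R+\check p/\eps .
\]
Multiply the angular and radial equations in the film by $\eps$ and $\eps^2$, and the normal stress condition by $\eps$. All equations then depend smoothly on $\eps$ up to $\eps=0$.

For $\eps=0$ the outer equations are the steady Navier--Stokes equations in $\Omega$ with the no-slip conditions of \eqref{eq:NS}. Those in the film are
\[
\partial_Y\check p=0,\qquad\partial_YS=h\,\partial_\theta\check p,\qquad S=\sigma(h^{-2}\partial_Y^2\check\Psi).
\]
At $Y=0$ we have $\check\Psi=\partial_Y\check\Psi=0$. At $Y=1$ we have $\check p=-B(v+\partial_\theta^2v)$, and $S$ equals the outer shear stress.

Each Taylor coefficient solves a regular linear boundary value problem in $Y$, with data formed from $v$ and from coefficients of lower order. At $\eps=0$ this problem is triangular. Its outer part is uniquely solvable by Lemma~\ref{lem:OS}; in mode zero it is the Dirichlet problem for the Stokes operator. Its inner part is solved by integration. The pressure is understood modulo a common constant. By induction all coefficients exist and are smooth up to $\eps=0$.

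At $\eps=0$ the outer flow is $rW_0e_\theta$. Hence $S=D+Bh(1-Y)(\partial_\theta v+\partial_\theta^3v)$ and $\check\Psi|_{Y=1}=Q(h)$. Since $\tr\varphi=\omega_0\partial_\theta v-\partial_\theta\check\Psi|_{Y=1}$, the claim follows.
\end{proof}

With $q=\partial_\theta v+\partial_\theta^3v$, the limit of the kinematic equation reads
\begin{equation}\label{eq:limit}
\partial_tv=-\partial_\theta\Bigl(\frac{s_0}2v^2+\frac{Bs_1}3(1+v)^3q+O(q^2)\Bigr).
\end{equation}
Insert $v=be^{i\theta}+\alpha b^2e^{2i\theta}+\mathrm{c.c.}+O(|b|^3)$ with $\dot b=c|b|^2b$. Then $q=-6i\alpha b^2e^{2i\theta}+\mathrm{c.c.}+O(|b|^3)$. Mode two gives $\alpha=-is_0/(4Bs_1)$. Mode one gives $c=-(is_0+6Bs_1)\alpha$, that is $c=c_0$ with
\begin{equation}\label{eq:c0}
c_0=-\frac{s_0^2}{4Bs_1}+\frac{3i}2s_0 .
\end{equation}

\subsection{The linearised problem}

In mode $k$, with $\partial_t$ replaced by $z$, the equation $\cE'(0)U=(f,g)$ reads
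\begin{equation}\label{eq:lin}
\begin{gathered}
\nu z(\rho\nabla\varphi,\nabla\chi)+\mathfrak a(\varphi,\chi)+B'(k^2-1)\,v_k\,\overline{(\tr\chi)_k}+\mathfrak b(U,\chi)=\langle f,\bar\chi\rangle,\\
zv-\tr\varphi=g,
\end{gathered}
\end{equation}
where $B'=2\pi B/R^3$. The Hermitian form $\mathfrak a$ is the linearisation of the viscous term in $\varphi$. The derivative of $\mathbf S$ in the film has the positive eigenvalues $2\sigma'$ and $2\mu$. So Korn's inequality gives $\mathfrak a(\varphi,\varphi)\ge C^{-1}\|\nabla^2\varphi\|^2$. The remaining terms satisfy
\begin{equation}\label{eq:b}
|\mathfrak b(U,\chi)|\le C\,\Rey\bigl(\|\nabla^2\varphi\|+|z|n_k|v_k|\bigr)\|\nabla\chi\|+C\ek^{1/2}|v_k|\,\|\nabla^2\chi\| .
\end{equation}
To check this, we list them.
\begin{itemize}
\item The convective terms in $\varphi$ are bounded pointwise by $C\Rey(|\nabla^2\varphi|+|\nabla\varphi|)|\nabla\chi|$.
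\item The terms with $\partial_t\Phi$ are bounded by $C\nu\eps|z|(|\tilde v|+|y-\eps||\nabla\tilde v|)|\nabla\chi|$.
\item Because $|\nabla\Psi_0|\le C|y-\eps|$, all other terms are bounded by a multiple of
\[
\bigl(|\tilde v|+\eps|\nabla\tilde v|+\eps|y-\eps||\nabla^2\tilde v|\bigr)\bigl(|\nabla^2\chi|+|\nabla\chi|\bigr)+\eps|\nabla^2\tilde v||\nabla\chi| .
\]
\end{itemize}
Now \eqref{eq:b} follows from \eqref{eq:basic}, since $|y-\eps|\le\ell_k$ on the support of $\tilde v$.

Problem \eqref{eq:lin} is Fredholm of index zero and holomorphic in $z$. We call $z$ an \emph{eigenvalue} if the homogeneous problem has a non-trivial solution for some $k$.

\begin{lemma}[The critical eigenvalue]\label{lem:lambda}
For $\Rey\le M$ and $\eps\le\eps_0(M)$ there is an eigenvalue $\lambda=O(\eps)$ in mode $k=1$, with
\[
\Re\lambda=\eps\,\Rey\,\bigl(\Lambda+O(\eps)\bigr).
\]
\end{lemma}

\begin{proof}
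We linearise \eqref{eq:NS} in Eulerian variables. Let the interface be displaced radially by $e^{zt+i\theta}$ in the rotating frame. Let the velocity perturbation be $(u_r,u_\theta)=(-i\phi/r,\phi')$. The perturbations of the shear stress and of the radial viscous stress are
\[
S=\sigma'\,(\phi''-\phi'/r+\phi/r^2),\qquad S_n=2\mu\,u_r' .
\]
Here $\sigma'$ and $\mu$ are evaluated at $rW'$ in the film and equal one outside. With $\mathsf d=\eps z+i(W-W(R))$ the equations are
\begin{align*}
\Rey\,\rho\,(\mathsf d\,u_r-2Wu_\theta)&=(S_n-p)'+(2S_n+iS)/r,\\
\Rey\,\rho\,\bigl(\mathsf d\,u_\theta+(2W+rW')u_r\bigr)&=S'+\bigl(2S-i(p+S_n)\bigr)/r .
\end{align*}
On the walls $\phi=\phi'=0$. At $r=R$ the curvature is unperturbed, so
\[
[\phi]=[S]=0,\qquad[\phi']=-[rW'],\qquad[S_n-p]=\Rey\,[\rho]\,RW(R)^2 .
\]
The kinematic condition is $\eps z=-i\phi(R)/R$.

In the film we regard $(\eps^{-2}\phi,\eps^{-1}\phi',S,S_n-p)$ as functions of $(r-1)/(R-1)$. The problem without the kinematic condition is then smooth up to $\eps=0$. At $\eps=0$ the outer solution solves \eqref{eq:OS} with $\phi'(1)=s_0-D$, and $S$ and $S_n-p$ are constant in the film. Hence the problem is uniquely solvable for small $\eps$ and $|z|\le1$, and
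\[
\eps^{-2}\phi(R)=\tfrac12s_1S+O(\eps)=\tfrac12s_1(s_0-D)(\xi(1)-2)+O(\eps),
\]
with $\xi$ from Lemma~\ref{lem:OS}. The implicit function theorem solves the kinematic condition by $z=\lambda=\eps\tilde\lambda(\eps,\Rey)$, where $\tilde\lambda$ is smooth and $\Re\tilde\lambda(0,\Rey)=\Rey\,\Lambda$.

For $\Rey=0$ the functions $\phi,S$ are real and $S_n,p$ are imaginary. So $\Re\tilde\lambda(\eps,0)=0$, which gives the factor $\Rey$ in the error term. Adding to $\phi e^{i\theta}$ the term $\eps\tilde v\,\partial_y\Psi_0$, with $v=\eps^{-1}Re^{i\theta}$, removes the jump of the derivative and gives a solution of \eqref{eq:lin}.
\end{proof}

\begin{lemma}[High frequencies]\label{lem:high}
Let $\Re z\ge-1$. Assume either that $\Rey\le M\eps$, or that $\Rey\le M$ and $|z|\le M|k|$. There are $K_0$ and $C$, depending only on $M$, such that for $|k|+|z|\ge K_0$ problem \eqref{eq:lin} is uniquely solvable and
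\begin{equation}\label{eq:res}
\|\varphi\|_z+|v|_z\le C\bigl(\|f\|_z^*+n_k|g|\bigr).
\end{equation}
Here $\|\cdot\|_z^*$ is the norm dual to $\|\cdot\|_z$.
\end{lemma}

\begin{proof}
Put $E=\|\varphi\|_z+|v|_z$ and $\varkappa=(|k|+|z|)^{-1/2}$. Under either assumption $\Rey\|\nabla\chi\|\le C\varkappa\|\chi\|_z$. Moreover
\[
\ek^{1/2}|v_k|\le C\min\{1/|k|,|k|/|z|\}\,|v|_z\le C\varkappa|v|_z .
\]
So \eqref{eq:b} gives $|\mathfrak b|\le C\varkappa E\|\chi\|_z$. We move $\mathfrak b$ to the right-hand side and put $\mathcal F=\|f\|_z^*+n_k|g|+\varkappa E$.

We first estimate $v$. The kinematic equation and \eqref{eq:basic} give $|z|n_k|v_k|\le C(\|\nabla^2\varphi\|+\mathcal F)$. If $|z|\ge k^2/n_k^2$, this bounds $|v|_z$. Otherwise $|k|\ge2$, and $\nu|z|\ell_k^2\le C$. Under the second assumption the last bound is clear. Under the first it follows from
\[
\nu|z|\ell_k^2\le\frac{\Rey}\eps\,\frac{(\eps k)^4}{\ek^5}\le M .
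\]
Testing with $\chi_v$ and using \eqref{eq:basic} and \eqref{eq:lift} gives $k^2|v_k|^2\le C(\|\nabla^2\varphi\|+\mathcal F)n_k|v_k|$. In both cases
\begin{equation}\label{eq:v}
|v|_z\le C\bigl(\|\nabla^2\varphi\|+\mathcal F\bigr).
\end{equation}

Next we test with $\varphi$ and use $\tr\varphi=zv-g$. This gives
\begin{equation}\label{eq:energy}
\Bigl|\nu z\|\sqrt\rho\,\nabla\varphi\|^2+\mathfrak a(\varphi,\varphi)+B'(k^2-1)\bar z|v_k|^2\Bigr|\le C\mathcal FE .
\end{equation}
We have $\nu\|\nabla\varphi\|^2+k^2|v_k|^2\le C\varkappa^2E^2$ and $\Re z\ge-1$. So the real part yields $\|\nabla^2\varphi\|^2\le C\varkappa^2E^2+C\mathcal FE$. Since $k^2|z||v_k|^2\le|v|_z^2$, \eqref{eq:energy} also yields
\[
\nu|z|\|\nabla\varphi\|^2\le C\bigl(\|\nabla^2\varphi\|^2+|v|_z^2+\mathcal FE\bigr).
\]
Together with \eqref{eq:v} we obtain $E^2\le C(\varkappa^2E^2+\mathcal FE+\mathcal F^2)$. For small $\varkappa$ this is \eqref{eq:res}. Solvability follows from the Fredholm property.
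\end{proof}

For $f$ of the form \eqref{eq:data} we have
\[
\|f\|_z^*\le C\mathcal D,\qquad\mathcal D:=\|G\|+\|F_1\|+\|F_2\|+|\nu z|^{1/2}\|H\|+|P_k|/n_k .
\]
The remaining part of the norm of $\X$ is controlled by the equation. Namely, every solution of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:normal}
\|\eps\partial_r\nabla^2\varphi\|\le C\langle(z,k)\rangle\bigl(\|\varphi\|_z+|v|_z+\mathcal D\bigr)+C\|\eps\partial_rG\| .
\end{equation}
To see this, put $\varpi=\langle(z,k)\rangle$ and $E'=\|\varphi\|_z+|v|_z+\mathcal D$. Let $\mathcal T$ be the coefficient of $\partial_r^2\bar\chi$ in \eqref{eq:lin}. Up to a factor $r$, it equals $\sigma'\partial_r^2\varphi-G_{rr}$ plus terms whose $\eps\partial_r$-derivative is bounded by $C\varpi E'$. On each side of $r=R$ the equation says that $\partial_r^2\mathcal T=\partial_rP_1+P_2$, where
\[
\|\mathcal T\|+\varpi^{-1}\|\eps P_1\|+\varpi^{-2}\|\eps^2P_2\|\le CE' .
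\]
On an interval of length $l$ we have $\|\partial_r\mathcal T\|\le C(l^{-1}\|\mathcal T\|+\|P_1\|+l\|P_2\|)$. Summing over intervals of length comparable to $\eps/\varpi$ bounds $\eps\partial_r^3\varphi$. The other components of $\partial_r\nabla^2\varphi$ are controlled by $\varpi\|\nabla^2\varphi\|$. This proves \eqref{eq:normal}.

\runin{Low frequencies}
By \eqref{eq:b} there is $\Rey_0\in(0,1]$, independent of $\eps$, with the following property. For $\Rey\le\Rey_0$ and $\Re z\ge-1$, the momentum equation in \eqref{eq:lin} is uniformly coercive in $\varphi$. Let $\varphi^{k,z}$ be its solution for $v=e^{ik\theta}$ and $f=0$, and let $\varphi^f$ be its solution for $v=0$. Then \eqref{eq:lin} reduces to the scalar equation
\[
d_k(z)\,v_k=(g+\tr\varphi^f)_k,\qquad d_k(z)=z-(\tr\varphi^{k,z})_k .
\]
By Lemma~\ref{lem:limit} and \eqref{eq:limit},
\begin{equation}\label{eq:disp}
d_k(z)\longrightarrow z+\frac{Bs_1}3k^2(k^2-1)\qquad(\eps\to0),
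\end{equation}
together with all $z$-derivatives, uniformly for bounded $(k,z)$ and $\Rey\le\Rey_0$. Put $\beta=\min\{1,Bs_1\}$. For small $\eps$, the only eigenvalues with $|k|+|z|\le K_0$ and $\Re z\ge-\beta$ are therefore $\lambda$, for $k=1$, and $\bar\lambda$, for $k=-1$. They are simple zeros, and $d_1(z)=(z-\lambda)(1+o(1))$. On the rest of this set, \eqref{eq:res} holds with a uniform constant for $|k|\ne1$, and also for $|k|=1$ if $|z|\ge\beta/2$.

\subsection{Local solutions}\label{sec:local}

In this subsection $\Rey\le M\eps$, and the constants depend only on $M$ and $N$. Any fixed parameters are covered by taking $M$ large.

Use the Laplace transform on the line $\Re z=K_0$. By Lemma~\ref{lem:high} and \eqref{eq:normal}, the operator $\cE'(0)$ has a bounded inverse $\mathcal K\colon e^{K_0t}\Y\to e^{K_0t}\X$. The resolvent is holomorphic and bounded to the right of this line, so $\mathcal K$ is causal by the Paley--Wiener theorem.

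Fix $N\ge1$. By Lemma~\ref{lem:smooth} and the implicit function theorem, for small data $\mathbf f\in\Y(-\infty,N+1)$ that vanish for $t<0$, the equation $\cE(U)=\mathbf f$ has a unique small solution that vanishes for $t<0$. It depends smoothly on $\mathbf f$.

We turn this into a dynamical system on the Hilbert space $\X(0,1)$. Choose smooth functions $\zeta_0,\zeta_1$ of time. We require $\zeta_0=0$ for $t\le\frac14$ and $\zeta_0=1$ for $t\ge\frac12$. We also require $\zeta_1=1$ for $t\le\frac12$ and $\zeta_1=0$ for $t\ge\frac34$. For small $x\in\X(0,1)$, let $\mathcal Sx$ be the solution with data $\zeta_1\cE(\zeta_0x)$, and put
\[
\cP x=(\mathcal Sx)(\cdot+N)\big|_{(0,1)} .
\]
The map $\cP$ is smooth, commutes with rotations and fixes $0$. Every $\cP x$ solves \eqref{eq:weak}.

If $x$ solves \eqref{eq:weak}, then $\zeta_1\cE(\zeta_0x)=\cE(\zeta_0x)$ for $t<1$, and so $\mathcal Sx=x$ on $(\frac12,1)$. Thus $\mathcal Sx$ is the unique small continuation of $x$, and small orbits of $\cP$ are global solutions. More generally, for small $U\in\X(0,N+1)$ the data of $\zeta_0U$ and of $\mathcal S(U|_{(0,1)})$ differ by $(1-\zeta_1)\cE(U)$. Hence
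\begin{equation}\label{eq:approx}
\bigl\|\mathcal S(U|_{(0,1)})-U\bigr\|_{\X(1/2,N+1)}\le C\|\cE(U)\|_{\Y(0,N+1)} .
\end{equation}
The same statements hold for the linearisation. In particular, every eigenvalue $z$ gives an eigenvalue $e^{zN}$ of $\cP'(0)$.

\begin{remark}[Initial data]\label{rem:data}
Initial data are compatible to high order if there is a polynomial $U^0$ in $t$ that takes these data and satisfies $\cE(U^0)=O(t^{m+2})$. Suppose that the coefficients of $U^0$ are small. Then $1_{t>0}\cE(U^0)$ is small in $\Y(-\infty,1)$. The implicit function theorem gives a correction that vanishes for $t<0$, and hence a $\delta$-small solution with these data.

For $\Rey=0$ the momentum equation determines $\varphi$ as a smooth function of $v$, and each time derivative of $v$ costs four angular derivatives. In this case every $h(0,\cdot)$ with mean one that is close to $1$ in a sufficiently high Sobolev norm generates a $\delta$-small solution. The required closeness does not depend on $\eps$.
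\end{remark}

\section{The case $\Rey$ of order one -- Stability, instability and rotating waves}\label{sec:orderone}

In this section the Reynolds number is independent of $\eps$, as in the derivation of \eqref{eq:TFE}.

\begin{theorem}\label{thm:A}
Let $M\ge1$ and $\mu(D)\ne1$. There is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.
\begin{itemize}
\item[(i)] If $\mu(D)>1$ and $0<\Rey\le M$, the concentric flow is unstable. That is, there is $\delta_0>0$ such that, for every $\delta>0$, some $\delta$-small solution reaches $\|U\|_{\X(t,t+1)}\ge\delta_0$ at a later time.
\item[(ii)] If $\mu(D)>1$ and $0<\Rey\le\Rey_0$, then \eqref{eq:NS} has a rotating wave $U_*$. Its interface is
\[
h(t,\theta)=1+2\varrho_*\cos(\theta-\omega_*t)+O(\varrho_*^2),\qquad
\varrho_*^2=\frac{4Bs_1\Lambda}{s_0^2}\,\eps\Rey\,(1+o(1)),
\]
where $\omega_*=s_0+o(1)$ as $\eps\to0$.
\item[(iii)] If $\mu(D)<1$ and $0<\Rey\le\Rey_0$, the concentric flow is exponentially stable. That is, there are $\delta,\beta',C>0$ such that every $\delta$-small solution is global and $\|U\|_{\X(t,t+1)}\le Ce^{-\beta't}\|U\|_{\X(0,1)}$.
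\end{itemize}
The constants $\delta_0,\delta,\beta',C$ may depend on $\eps$ and $\Rey$.
\end{theorem}

The wave in (ii) is, to leading order, a circle whose centre revolves around the axis at distance $2\eps\varrho_*$. For a power law $\mu(s)=a\,s^{p-1}$, the factor $a$ is proportional to the $(p-1)$-st power of the physical speed of the cylinder. So the condition $\mu(D)>1$ holds at low speeds for shear-thinning films and at high speeds for shear-thickening films.

\begin{proof}
(i) By Lemma~\ref{lem:lambda} we have $\Re\lambda>0$, so $\cP'(0)$ has spectral radius larger than one. We use the following result \cite[Thm.~5.1.5]{Henry}: a fixed point of a continuous map $x\mapsto\mathcal Mx+O(\|x\|^2)$ in a Banach space is unstable if $\mathcal M$ has spectral radius larger than one. After one step, every orbit of $\cP$ consists of segments of a solution. This proves (i).

(ii) We look for $U=U(\theta+\omega t)$ with $|\omega|\le1$. Thus $\partial_t=\omega\partial_\theta$, and $z=i\omega k$ in mode $k$. We use the spaces $\X$ and $\Y$ without the variable $t$, with the norms $\|\cdot\|_0$ and $|\cdot|_0$. These are uniformly equivalent to $\|\cdot\|_z$ and $|\cdot|_z$ for $|z|\le|k|$. The proof of Lemma~\ref{lem:smooth} shows that $\cE$ is smooth in $(U,\omega)$, with uniform bounds.

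Replace the kinematic equation in the modes $\pm1$ by the condition $v_{\pm1}=b\in\R$. The linearisation of the modified problem is uniformly invertible. For large $|k|$ this follows from the second case of Lemma~\ref{lem:high}. For the other modes it follows from coercivity and \eqref{eq:disp}. The normal derivative is given by \eqref{eq:normal}. We obtain a solution $U(b,\omega)=O(b)$ for $|b|\le b_0$, which is smooth with bounds independent of $\eps$ and $\Rey$.

It remains to solve $i\omega b-(\tr\varphi)_1=0$. Rotation by $\pi$ shows that the left-hand side is odd in $b$. So the equation reads
\[
d_1(i\omega)-c(\omega)b^2+O(b^4)=0 .
\]
By Lemma~\ref{lem:limit} and the computation of \eqref{eq:c0}, we have $c(\omega)\to c_0$ as $(\eps,\omega)\to0$. We divide by $d_1(i\omega)/(i\omega-\lambda)=1+o(1)$ and obtain
\[
i\omega=\lambda+(c_0+o(1))b^2\qquad\text{as }(\eps,\omega,b)\to0 .
\]
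The $\omega$-derivative of the right-hand side is $O(b^2)$. Hence the imaginary part determines $\omega=\omega(b)=O(\eps+b^2)$. The real part then changes sign at some $b=\varrho_*$ with $\varrho_*^2=(1+o(1))\,\Re\lambda/|\Re c_0|$. This proves (ii), with $\omega_*=\omega_0-\omega$.

(iii) Let $z$ be an eigenvalue with $\Re z\ge0$. Test \eqref{eq:lin} with $\varphi$ and take the real part. We use \eqref{eq:b} and $|z|n_k|v_k|\le C\|\nabla^2\varphi\|$. After decreasing $\Rey_0$ if necessary, we find
\[
\|\nabla^2\varphi\|\le C\ek^{1/2}|v_k| .
\]
Thus $k\ne0$, $v_k\ne0$, and $|z|\le C\ek^{1/2}/n_k\le C|k|$. The second case of Lemma~\ref{lem:high} gives $|k|+|z|\le K_0$, with $K_0$ independent of $\eps$. By \eqref{eq:disp}, $z$ equals $\lambda$ or $\bar\lambda$. This contradicts $\Re\lambda<0$.

Now fix the parameters. By the first case of Lemma~\ref{lem:high} and the analytic Fredholm theorem, only finitely many eigenvalues satisfy $\Re z\ge-\frac12$. So \eqref{eq:res} holds on a half-plane $\Re z\ge-\beta''$ with $\beta''>0$. Shifting the line of integration gives $\|\cP'(0)\|\le Ce^{-\beta''N}$, with $C$ independent of $N$. For large $N$ the map $\cP$ is therefore a contraction near $0$, which proves (iii).
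\end{proof}

\section{The case $\Rey=O(\eps)$ -- Long-time behaviour}\label{sec:small}

We now assume $0\le\Rey\le M\eps$. Physically, this says that the Laplace number based on the film thickness is bounded. In this regime all estimates are uniform.

\begin{theorem}\label{thm:B}
Let $M\ge1$. There are $\eps_0,\delta,\beta',C>0$ such that, for $0<\eps\le\eps_0$ and $0\le\Rey\le M\eps$, every $\delta$-small solution is global and satisfies $h\ge\frac12$. Call the solution \emph{exceptional} if $\|U\|_{\X(t,t+1)}\le Ce^{-\beta't}$ for all $t\geq 0$. An exceptional solution satisfies $|A(U)|\le C\|U\|_{\X(0,1)}^2$, where $A$ is the linear functional in \eqref{eq:split} that gives the amplitude of the critical mode. Every other solution behaves as follows as $t\to\infty$.
\begin{itemize}
\item[(i)] If $\Rey=0$, there is $\theta_0$ such that, in $C^2(S^1)$,
\[
h(t,\theta)=1+\frac{2K}{\sqrt t}\cos\bigl(\theta-\omega t+\tilde K\log t+\theta_0\bigr)+O\Bigl(\frac1t\Bigr).
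\]
The constants $K,\tilde K,\omega$ do not depend on the solution. As $\eps\to0$,
\[
K^2\to\frac{2Bs_1}{s_0^2},\qquad\tilde K\to\frac{3Bs_1}{s_0},\qquad\omega\to s_0 .
\]
\item[(ii)] If $\Rey>0$ and $\mu(D)<1$, then $\Re\lambda<0$ and there is $b_\infty\ne0$ such that
\[
h(t,\theta)=1+2\Re\bigl(b_\infty e^{\lambda t+i(\theta-\omega_0t)}\bigr)+o\bigl(e^{t\Re\lambda}\bigr).
\]
\item[(iii)] If $\Rey>0$ and $\mu(D)>1$, the solution converges exponentially, in $\X(t,t+1)$, to a rotated copy of the wave $U_*$ of Theorem~\ref{thm:A}.
\end{itemize}
\end{theorem}

We first split off the critical mode. Then we put $\cP$ into normal form and study its orbits. In the following, constants do not depend on $\eps$ or $\Rey$, and $\|x\|$ denotes the norm of $\X(0,1)$.

\runin{Spectral splitting}
Let $U_1$ be the eigenfunction for $\lambda$ with $v=e^{i\theta}$. We have
\[
\mathcal S'(0)x=\mathcal K\bigl(\zeta_1\cE'(0)(\zeta_0x)\bigr),
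\]
and the data are supported in $[0,1]$. Shift the line of integration to $\Re z=-\beta$. By Lemma~\ref{lem:high}, \eqref{eq:disp} and \eqref{eq:normal}, only the simple poles $\lambda$ and $\bar\lambda$ are crossed, and
\begin{equation}\label{eq:split}
\mathcal S'(0)x=2\Re\bigl(A(x)e^{\lambda t}U_1\bigr)+U_s,\qquad|A(x)|+\|e^{\beta t}U_s\|_\X\le C\|x\| .
\end{equation}
For solutions of the linear equation, $\mathcal S'(0)$ is the continuation. Hence $A(2\Re(be^{\lambda t}U_1))=b$ and $A(\cP'(0)x)=e^{\lambda N}A(x)$. In particular $\ker A$ is invariant under $\cP'(0)$. We fix $N$, independent of $\eps$, such that the restriction $\cP_s$ of $\cP'(0)$ to $\ker A$ has norm at most $\frac12$.

\begin{lemma}[Normal form]\label{lem:nf}
There are $c\in\mathbb C$, with $c\to c_0$ as $\eps\to0$, and a cubic polynomial $\mathcal U(b)=2\Re(bU_1)+O(|b|^2)$ with the following properties. It commutes with rotations, and its coefficients are uniformly bounded. If $b(t)$ solves \eqref{eq:intro} with $|b(0)|$ small, then
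\[
\|\cE(\mathcal U(b(\cdot)))\|_{\Y(0,N+1)}\le C|b(0)|^4 .
\]
\end{lemma}

\begin{proof}
We write $\mathcal U=\sum_{1\le p+q\le3}b^p\bar b^qU_{pq}$, with $U_{pq}$ in mode $p-q$, $U_{qp}=\overline{U_{pq}}$ and $U_{10}=U_1$. The coefficient of $b^p\bar b^q$ in $\cE$ gives problem \eqref{eq:lin} for $U_{pq}$, with $k=p-q$ and $z=p\lambda+q\bar\lambda=O(\eps)$. Its data are formed from coefficients of lower order. They are uniformly bounded by Lemma~\ref{lem:smooth}.

For $|p-q|\ne1$ the problem is uniformly solvable by \eqref{eq:disp} and \eqref{eq:normal}. For $(p,q)=(2,1)$ we set the $v$-component equal to zero and use $c$ as unknown instead. It enters the kinematic equation with coefficient one, and the momentum equation with a coefficient $O(\nu)$. So this system is uniformly solvable by coercivity.

By Lemma~\ref{lem:limit}, the equations for $c$ and for the $v$-components converge to those obtained from \eqref{eq:limit}. Hence $c\to c_0$.
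\end{proof}

Let $\phi_t$ be the flow of \eqref{eq:intro}, and let $x(b)\in\X(0,1)$ be the function $t\mapsto\mathcal U(\phi_tb)$. Since $A(x(b))=b+O(|b|^2)$, every small $x$ has a unique representation $x=x(b)+w$ with $w\in\ker A$. By \eqref{eq:approx} and Lemma~\ref{lem:nf}, we have $\cP x(b)=x(\phi_Nb)+O(|b|^4)$. In the coordinates $(b,w)$ the map $\cP$ is therefore
\begin{equation}\label{eq:map}
(b,w)\longmapsto(b^+,w^+)=(\phi_Nb,\cP_sw)+\mathcal Q(b,w).
\end{equation}
Here $\mathcal Q$ is smooth with uniform bounds, $\mathcal Q(b,0)=O(|b|^4)$, and $\partial_w\mathcal Q(0,0)=0$. Consequently
\begin{equation}\label{eq:Q}
\begin{gathered}
|\mathcal Q|\le C\bigl(|b|^4+|b|\|w\|+\|w\|^2\bigr),\\
|\partial_b\mathcal Q|\le C\bigl(|b|^3+\|w\|\bigr),\qquad|\partial_w\mathcal Q|\le C\bigl(|b|+\|w\|\bigr).
\end{gathered}
\end{equation}
Recall that $\lambda=O(\eps)$ and that $\Re c$ is negative and bounded away from zero.

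\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
The argument has five steps.

\emph{Step 1: global existence.} Fix a small $\delta_1>0$, and then $\eps_0$ such that $|\Re\lambda|\le|\Re c|\delta_1^2/2$. Let $|b|\le\delta_1$ and $\|w\|\le\delta_1^3$. Then \eqref{eq:map} and \eqref{eq:Q} give
\[
|b^+|\le\delta_1-C^{-1}\delta_1^3+C\delta_1^4\le\delta_1,\qquad
\|w^+\|\le\tfrac12\delta_1^3+C\delta_1^4\le\delta_1^3 .
\]
So this set is invariant. It contains all $\delta$-small solutions if $\delta$ is a small multiple of $\delta_1^3$. These solutions are therefore global and remain small. Let $(b_n,w_n)$ be the corresponding orbit. By \eqref{eq:approx}, on the interval $(nN+\frac12,(n+1)N+1)$ we have
\begin{equation}\label{eq:between}
U(t)=\mathcal U(\phi_{t-nN}b_n)+O\bigl(|b_n|^4+\|w_n\|\bigr).
\end{equation}

\emph{Step 2: the exceptional solutions.} In the invariant set,
\[
\|w^+\|\le\tfrac35\|w\|+C_0|b|^4,\qquad|b^+|\ge0.995\,|b|-C\|w\|^2 .
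\]
The region $\mathcal C=\{\|w\|\le10C_0|b|^4\}$ is invariant, because $|b^+|\ge0.99|b|$ in it. Outside $\mathcal C$ we have $\|w^+\|\le0.7\|w\|$.

Suppose that the orbit never enters $\mathcal C$. Then $\|w_n\|\le0.7^n\|w_0\|$ and $|b_n|\le C\,0.7^{n/4}$, so the solution is exceptional for suitable $C$ and $\beta'$. Conversely, the lower bound for $|b^+|$ shows that a non-zero orbit in $\mathcal C$ decays more slowly than $e^{-\beta'Nn}$, if we take $e^{-\beta'N}=0.95$. So exceptional solutions other than $U=0$ never enter $\mathcal C$. For them we sum the inequality for $|b^+|$ backwards in time, using $0.7^{1/4}<0.995$. This gives $|b_0|\le C\|w_0\|^2$, and hence $|A(U)|\le C\|U\|_{\X(0,1)}^2$.

For every other solution, eventually $(b_n,w_n)\in\mathcal C$, $b_n\ne0$, and
\begin{equation}\label{eq:red}
b_{n+1}=\phi_Nb_n+O(|b_n|^4).
\end{equation}

\emph{Step 3: the case $\Rey=0$.} Here $\Re\lambda=0$, and \eqref{eq:red} gives
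\[
|b_{n+1}|^{-2}=|b_n|^{-2}+2N|\Re c|+O(|b_n|).
\]
Hence $|b_n|^{-2}=2N|\Re c|\,n+O(\sqrt n)$. With $K^2=1/(2|\Re c|)$ it follows that
\[
\arg b_{n+1}-\arg b_n=N\Im\lambda+N\,\Im c\,|b_n|^2+O(|b_n|^3)=N\Im\lambda+\frac{K^2\Im c}n+O(n^{-3/2}).
\]
We sum this and use \eqref{eq:between}. This gives (i), with $\tilde K=K^2\Im c$ and $\omega=\omega_0-\Im\lambda$. The limits follow from \eqref{eq:c0}.

\emph{Step 4: the case $\Re\lambda<0$.} In \eqref{eq:red} the cubic term dominates the error. So $|b_{n+1}|\le e^{N\Re\lambda}|b_n|$. Moreover $b_{n+1}=e^{\lambda N}b_n(1+O(|b_n|^2))$, and the corrections are summable. Thus $e^{-\lambda Nn}b_n$ has a non-zero limit, which proves (ii).

\emph{Step 5: the case $\Re\lambda>0$.} Put $\varrho^2=\Re\lambda/|\Re c|$, so that $\varrho\to0$ as $\eps\to0$. Along $\phi_t$ we have
\[
\frac d{dt}|b|=|\Re c|\,|b|\,(\varrho^2-|b|^2).
\]
This drift dominates the error in \eqref{eq:red} whenever $\bigl||b|-\varrho\bigr|\ge\varrho/20$. Hence eventually $0.9\varrho\le|b_n|\le1.1\varrho$.

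The same applies to the rotating wave. So its segment $x_*=(b_*,w_*)$ lies in $\mathcal C$ and satisfies these bounds. The construction of $U_*$ works with $m+1$ in place of $m$ and gives the same function. Therefore $\|\partial_\theta w_*\|\le C\varrho$.

Let $x_n^*=(b_n^*,w_n^*)$ be the rotation of $x_*$ with $\arg b_n^*=\arg b_n$. Put
\[
p_n=|b_n-b_n^*|,\qquad q_n=\|w_n-w_n^*\| .
\]
For $0.9\varrho\le|b|\le1.1\varrho$, the derivative of $|\phi_Nb|$ with respect to $|b|$ lies in $(0,1-C^{-1}\varrho^2]$. The derivative of $\arg\phi_Nb$ is $O(\varrho)$. By \eqref{eq:Q}, the images of $(b_n,w_n)$ and $x_n^*$ under \eqref{eq:map} thus differ by at most
\begin{itemize}
\item $(1-C^{-1}\varrho^2)p_n+C\varrho q_n$ in $|b|$,
\item $C(\varrho p_n+q_n)$ in $\arg b$,
\item $\frac35q_n+C\varrho^3p_n$ in $w$.
\end{itemize}
The image of $x_n^*$ is a rotation of $x_*$. We rotate it further to $x_{n+1}^*$ and use the bound on $\partial_\theta w_*$. This gives
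\[
p_{n+1}\le(1-C_1^{-1}\varrho^2)p_n+C_1\varrho q_n,\qquad q_{n+1}\le\tfrac23q_n+C_1\varrho^2p_n .
\]
For small $\varrho$, the quantity $p_n+4C_1\varrho q_n$ therefore decreases in each step at least by the factor $1-\varrho^2/(2C_1)$. The phase corrections $C(\varrho p_n+q_n)$ decay at the same rate, so they are summable. Hence the orbit converges exponentially to the orbit of one fixed rotation of $x_*$. Since $\mathcal S$ is Lipschitz continuous, the same holds between the sampling times. This proves (iii) and completes the proof.
\end{proof}

\end{document}
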